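# A short proof of the Eilenberg–Zilber theorem in entire cyclic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauval proved that explicit cyclic versions of the shuffle and Alexander–Whitney maps are mutually inverse homotopy equivalences of entire cyclic complexes. The difficulty is to bound a perturbation series. We give a short proof, for the same maps and homotopies, by counting the terms of the series backwards. On a chain of degree $n$, only exponentially many cyclic words can occur, and each has at most $n+1$ predecessors.

## 1. The theorem

### The maps

Algebras are unital, over a commutative ring $K$. Let $\Omega^nA=A\otimes(A/K1)^{\otimes n}$. We write its elements as $a_0[a_1,\dots,a_n]$ and omit $a_0$ when it is $1$. A bracket containing the entry $1$ is zero. The space $\Omega A=\bigoplus_n\Omega^nA$ carries the Hochschild boundary $b$ and Connes' operator
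$$B(a_0[a_1,\dots,a_n])=\sum_{i=0}^n(-1)^{ni}[a_i,\dots,a_n,a_0,\dots,a_{i-1}].$$
Put $D=b+B$. Tensor products and commutators of operators follow the Koszul sign rule.

Let $X,Y$ be algebras and $Z=X\otimes Y$. Write $xy$ for $x\otimes y$ and call it a *letter*. It is an *$X$-letter* if $y=1$, a *$Y$-letter* if $x=1$, and *pure* in either case.

For a word $P=(x_1y_1,\dots,x_py_p)$, put
$$P^X=(x_1,\dots,x_p),\qquad x(P)=x_1\cdots x_p,$$
and define $P^Y$ and $y(P)$ likewise. Let $PQ$ denote concatenation, and let $P*Q$ denote the signed sum of all shuffles of $P$ and $Q$. The shuffle map, the Alexander–Whitney map and the Eilenberg–Mac Lane homotopy are
$$f\big(x_0[P]\otimes y_0[Q]\big)=x_0y_0[P*Q],\tag{1}$$
$$g\big(x_0y_0[W]\big)=\sum_{W=PQ}x(Q)x_0[P^X]\otimes y_0\,y(P)[Q^Y],\tag{2}$$
$$h\big(z_0[W]\big)=\sum_{W=RPQ}(-1)^{|R|}\,x(Q)z_0\,[R,\;y(P),\;P^X*Q^Y].\tag{3}$$
These are well defined, because an entry $1$ in an input bracket leaves an entry $1$ in a bracket of every term. Set
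$$S=\sum_{k\ge0}B(hB)^k,\qquad F=f+hSf,\qquad G=g+gSh,\qquad H=h+hSh.$$
Then $h,F,G,H$ are exactly the maps $\varphi,\overline{sh}_\infty,\overline{AW}_\infty,\varphi_\infty$ of [Ba].

### The entire complexes

Normed algebras are real or complex, with submultiplicative norm and $\|1\|=1$; this can be arranged by passing to an equivalent norm. We use projective norms on tensor products, quotient norms on quotients, and $\ell^1$-norms on direct sums.

For a graded normed space $E$ and $r>0$, let $E_r$ be the completion of $E$ for
$$\|\omega\|_r=\sum_n\frac{r^n\|\omega_n\|}{\sqrt{n!}}.$$
Let $E_\varepsilon$ be the inductive system of the $E_r$ as $r\to0$. For $E=\Omega A$, this is the entire complex $\Omega_\varepsilon A$.

Call a linear map *continuous* if for every $r>0$ it is bounded from $\|\cdot\|_r$ to some $\|\cdot\|_\rho$. Continuous maps extend to morphisms of inductive systems, and identities between them extend by density.

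Since $1\le (p+q)!/(p!\,q!)\le2^{p+q}$, we have $(E\otimes E')_\varepsilon\cong E_\varepsilon\hat\otimes E'_\varepsilon$. So continuity is preserved by tensor products, as well as by sums and composites.

**Theorem** (Bauval [Ba, 4.3, 4.6, 4.7, 6.1, 6.3]).

**(a)** *The series $S$ is finite on each chain. The maps $F$ and $G$ commute with $D$, and*
$$GF=1,\qquad FG=1+[D,H],\qquad HF=0,\quad GH=0,\quad H^2=0.$$
*Moreover $F=f+hBf$, and $hBf$ is the cyclic shuffle map (7).*

**(b)** *For three algebras, put $F_L=F(F\otimes1)$, $G_L=(G\otimes1)G$ and $H_L=H+F(H\otimes1)G$. Define $F_R,G_R,H_R$ likewise with the other bracketing. Then*
$$F_L-F_R=[D,H_LF_R],\qquad G_R-G_L=[D,G_LH_R].$$

**(c)** *For normed algebras, all these maps are continuous. Hence $F$ and $G$ extend to mutually inverse homotopy equivalences*
$$\Omega_\varepsilon X\,\hat\otimes\,\Omega_\varepsilon Y\ \rightleftarrows\ \Omega_\varepsilon(X\otimes Y),$$
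*which are respectively associative and coassociative up to homotopy.*

### Earlier proofs, and what is new

Hood and Jones [HJ] obtained algebraic cyclic extensions of $f$ and $g$ by acyclic models. I know of two proofs in the entire setting.

- Puschnigg [Pu] gave the first, using Cuntz–Quillen theory and different maps. His product is a composite of six maps; see the account in [Ba, §1.6]. Meyer's extension to a class of bornological algebras [Me, Theorem 3.71] reduces to this result.
- Bauval [Ba] proved the theorem above. She estimates $S$ by counting terms forwards. This requires a decomposition of words into living and inert blocks, a nine-case enumeration of shuffles, and the iteration of a two-variable polynomial majorant.

Khalkhali and Rangipour [KR] extended Bauval's algebraic argument to cylindrical modules, without estimates.

The main new step here is the proof of Lemma 1. It replaces that enumeration by one observation: each step of the series can be undone from its result and a single index. Continuity of $S$ then follows from a geometric series. The proof of (b) is also shorter, and does not use the Getzler–Jones operator $B_3$ on which [Ba] relies.

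Section 4 gives short versions of known algebraic arguments, so that no lemma of [Ba] or [Pu] is assumed. We use only these textbook facts [Lo, ML]:

- $b^2=B^2=bB+Bb=0$.
- On normalized complexes of simplicial modules, the shuffle map is an associative chain map and the Alexander–Whitney map is a coassociative chain map.

## 2. Counting backwards

**Lemma 1.** *Let $\omega=z_0[z_1,\dots,z_n]$ with $z_i=x_iy_i$. Then $B(hB)^k\omega$ is a sum of at most*
$$64^{n+1}(n+1)^k$$
*terms $\pm[w_0,\dots,w_{n+2k}]$, whose entries are monomials that together use each $x_i$ and each $y_i$ exactly once. It is zero if $2k>n+1$.*

*Proof.* By naturality, we may take the $x_i$ and $y_i$ to be free generators of $X$ and $Y$. Indices are taken modulo $n+1$.

A *necklace* is a word $w=(w_0,\dots,w_m)$ up to rotation. The chain $Bw=B(w_0[w_1,\dots,w_m])$ is defined up to sign, and is zero if some letter is $1$. Call the letters $z_i$ *mixed*. Call a necklace *admissible* if:

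1. Each letter is either mixed or a pure monomial other than $1$. Going once round, one meets $x_0,\dots,x_n$ once each, in this cyclic order, and likewise $y_0,\dots,y_n$.
2. No mixed letter is immediately followed by an $X$-letter or immediately preceded by a $Y$-letter.

The initial necklace $(z_0,\dots,z_n)$ is admissible.

*There are few admissible necklaces.* Write out the $2n+2$ variables round the circle, with $z_i$ written as $x_iy_i$, and start reading at $x_0$. The necklace is determined by which positions hold an $x$, which $y_i$ comes first, and which positions end a letter. So the number of admissible necklaces is at most
$$N=2^{2n+1}\cdot(n+1)\cdot2^{2n+2}.$$

*The operator $Bh$ acts by moves.* Let $w$ be admissible. By (3),
$$Bh(Bw)=\sum\pm Bw',\qquad w'=\big(R,\;y(P),\;\sigma,\;x(Q)\big).\tag{4}$$
The sum is over all ways to cut $w$ open as a word $RPQ$, and all shuffles $\sigma$ of $P^X$ with $Q^Y$. Discard the terms in which $w'$ has a letter $1$, and call the remaining choices *moves*.

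In a move, $P$ contains no $Y$-letter, $Q$ contains no $X$-letter, and both contain a mixed letter. By condition 2, the last letter of $P$ and the first letter of $Q$ are therefore mixed. By condition 1, they are $z_c$ and $z_{c+1}$ for some $c$. Call $c$ the *pivot* of the move.

The result $w'$ is admissible. Indeed, a move preserves the cyclic order of the $x_i$ and that of the $y_i$. The new arc $y(P),\sigma,x(Q)$ consists of pure letters, begins with a $Y$-letter and ends with an $X$-letter, so condition 2 also persists.

*A move, including its source, is determined by its result and its pivot.* Suppose $w'$ and $c$ are given.

- The letter containing $y_c$ is $y(P)$, and the letter containing $x_{c+1}$ is $x(Q)$.
- The letters strictly between these two, going forwards from the first, form $\sigma$. The remaining letters form $R$.
- The $X$-letters of $\sigma$ form $P^X$, and its $Y$-letters form $Q^Y$.
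- To recover $P$ from $P^X$, replace $x_i$ by $z_i$ whenever $y_i$ occurs in $y(P)$. To recover $Q$ from $Q^Y$, replace $y_i$ by $z_i$ whenever $x_i$ occurs in $x(Q)$.

Thus at most $n+1$ moves end at any given necklace.

*Conclusion.* Counting from the last necklace backwards, there are at most $N(n+1)^k$ sequences of $k$ successive moves. By (4), $B(hB)^k\omega=(Bh)^kB\omega$ has one summand $\pm Bw'$ for each such sequence starting at $(z_0,\dots,z_n)$.

An admissible necklace has at most $2n+2$ letters. So $Bw'$ has at most $2n+2$ terms, and
$$(2n+2)N=(n+1)^2\,16^{n+1}\le64^{n+1}.$$
Finally, each move adds two letters, so a sequence of $k$ moves from the initial necklace requires $2k\le n+1$. ∎

For example, a move with pivot $1$ takes $(z_0,z_1,z_2,z_3)$ to $(z_0,y_1,x_1,y_2,x_2,z_3)$. One can then take $P=(x_2,z_3)$ and $Q=(z_0,y_1)$, with pivot $3$. The result is $(x_1,y_2,y_3,\sigma,x_0)$, where $\sigma$ shuffles $(x_2,x_3)$ with $(y_0,y_1)$.

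## 3. Continuity

Each term in Lemma 1 has norm at most $\prod_i\|x_i\|\|y_i\|$. By the definitions of the projective and quotient norms, $B(hB)^k$ therefore has norm at most $64^{n+1}(n+1)^k$ on $\Omega^nZ$.

Now $(n+2k+1)!\ge n!\,(n+1)^{2k}$. So for $\omega\in\Omega^nZ$ and $0<\rho<1$,
$$\|S\omega\|_\rho\le\sum_{k\ge0}\frac{\rho^{n+2k+1}\,64^{n+1}(n+1)^k}{\sqrt{(n+2k+1)!}}\,\|\omega\|\le\frac{64\rho}{1-\rho^2}\,\|\omega\|_{64\rho}.$$
Summing over degrees shows that $S$ is continuous.

Each operator $T$ among $b,B,f,g,h$ has a fixed degree $d\in\{-1,0,1\}$ and at most $2^{n+1}$ terms in degree $n$. Since $\sqrt{n!/(n+d)!}\le2^n$ whenever $n+d\ge0$, it satisfies $\|T\omega\|_\rho\le2\rho^d\|\omega\|_{4\rho}$.

Every map in the theorem is built from these operators and $S$ by finitely many sums, composites and tensor products. All are therefore continuous, and (c) follows once (a) and (b) are proved.

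## 4. Proof of (a)

We use two vanishing rules.

**(V1)** *A term of (2) or (3) vanishes if $P$ contains a $Y$-letter or $Q$ contains an $X$-letter. In particular, it vanishes if a $Y$-letter occurs before an $X$-letter in $PQ$. A term of (3) also vanishes if all letters of $P$ are pure.*

In each case, some bracket has an entry $1$.

**(V2)** *A composite of our operators defined on $\Omega X\otimes\Omega Y$ vanishes if it raises degree by more than $2$. On a threefold tensor product, it vanishes if it raises degree by more than $3$.*

Indeed, an elementary tensor of degree $m$ has $m+2$ factors, or $m+3$ in the threefold case. The operators use each factor exactly once, and each bracket entry of a nonzero term must receive at least one factor. (Compare [Ba, Remark 3.8].)

### The Hochschild contraction

The next lemma is due to Eilenberg–Mac Lane [EM] and Shih [Sh]. The closed formula (3) is due to Rubio and Morace; see [Fr, §3].

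**Lemma 2.** *We have $gf=1$, $hf=0$, $gh=0$, $h^2=0$ and $fg=1+bh+hb$.*

*Proof.* The first four identities follow from (V1). In $gf$, only the unshuffled word survives, cut between its $X$-letters and its $Y$-letters. Also $hf=0$, since the brackets produced by $f$ contain only pure letters.

In a nonzero term of $h$, the bracket $[R,y(P),\sigma]$ has the $Y$-letter $y(P)$ before an $X$-letter of $\sigma$. Hence $gh=0$. A final segment of this bracket either contains both of these letters or lies in $\sigma$, whose letters are pure. Hence $h^2=0$.

For the last identity, use the normalized two-sided bar complex, with elements $a[W]a'$ and differential $b'$. The Hochschild complex is its quotient by commutators, via $a[W]a'\mapsto a'a[W]$.

In (1)–(3), take the zeroth coefficients to be $1$ and write $x(Q)$ to the right of its bracket. This defines $Z$-bimodule maps lifting $f,g,h$. The lifts of $f$ and $g$ are the shuffle and Alexander–Whitney maps of the simplicial bar constructions, so they commute with $b'$.

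The operator $s(a[W]a')=[a,W]a'$ satisfies $b's+sb'=1$ in positive degrees. It kills chains with left coefficient $1$. Let $W=(z_1,\dots,z_n)$ with $n\ge1$. Separating the terms of (3) with $R$ empty gives
$$h[W]=s\big(fg[W]-z_1h[z_2,\dots,z_n]\big)=s(e),\qquad e=(fg-1-hb')[W].$$
The second equality holds because the other terms of $e$ have left coefficient $1$.

We prove $fg-1=b'h+hb'$ by induction on degree. In degree $0$, both sides vanish. If it holds in degree $n-1$, then
$$b'e=(fg-1-b'h)b'[W]=hb'b'[W]=0.$$
Hence $b'h[W]=b'se=e$. This is the identity on the bimodule generators of degree $n$. ∎

### The first-order terms

The following two computations are those of [Ba, 4.1 and 4.6]. Let $\xi=x_0[x_1,\dots,x_p]$, $\eta=y_0[y_1,\dots,y_q]$ and $z_0=x_0y_0$. By definition,
$$Bf(\xi\otimes\eta)=\sum_W\operatorname{sgn}(W)[W].\tag{5}$$
Here $W$ runs over the arrangements of $(z_0,x_1,\dots,x_p,y_1,\dots,y_q)$ in which both $(z_0,x_1,\dots,x_p)$ and $(z_0,y_1,\dots,y_q)$ appear in cyclic order.

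Apply $g$ to (5). By (V1), a cut $W=PQ$ contributes only if $x_1,\dots,x_p$ lie in $P$ and $y_1,\dots,y_q$ lie in $Q$.

- If $z_0\in P$, then $P$ is any rotation of $(z_0,x_1,\dots,x_p)$ and $Q=(y_1,\dots,y_q)$. These terms sum to $B\xi\otimes\eta$.
- If $z_0\in Q$, then $P=(x_1,\dots,x_p)$ and $Q$ is any rotation of $(z_0,y_1,\dots,y_q)$. These terms sum to $(-1)^p\xi\otimes B\eta$, the sign coming from moving $z_0$ past $P$.

Therefore
$$gBf=B.\tag{6}$$

Now apply $h$ to (5). By (V1), we may assume that $P$ consists of $z_0$ and some $X$-letters, and that $Q$ consists of $Y$-letters. The resulting words are $W'=(R,y_0,\sigma)$ with $x_0\in\sigma$. Unshuffling the part after $y_0$ recovers $W=RPQ$ uniquely. Thus
$$hBf(\xi\otimes\eta)=\sum_{W'}\operatorname{sgn}(W')[W'].\tag{7}$$
Here $W'$ runs over the *cyclic shuffles*: the arrangements of $(y_0,x_0,\dots,x_p,y_1,\dots,y_q)$ with the $x_i$ in cyclic order, the $y_j$ in cyclic order, and $y_0$ before $x_0$. The signs agree because $(-1)^{|R|}$ is the sign of moving $y_0$ past $R$.

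By (V2), $F=f+hBf$.

### The perturbation

This is the perturbation argument of Shih and Brown [Sh, Br], introduced into cyclic homology by Kassel [Ka].

By Lemma 1, $S$ is finite on each chain. So are
$$U=1+hS=\sum_k(hB)^k,\qquad V=1+Sh=\sum_k(Bh)^k,$$
which invert $1-hB$ and $1-Bh$ respectively. We have $F=Uf$, $G=gV$ and $H=Uh=hV$.

Every term of $HF$, $GH$ and $H^2$ contains $hf$, $gh$ or $h^2$. So does every term of $GF$ except $gf$. By Lemma 2, the first three products vanish and $GF=1$.

Using $B^2=0$ and $BD+DB=0$, we compute
$$\begin{aligned}(1-hB)(1+DH+HD)(1-Bh)&=(1-hB)(1-Bh)+(1-hB)Dh+hD(1-Bh)\\&=1+bh+hb=fg.\end{aligned}$$
Hence $FG=1+[D,H]$. In particular, $FG$ commutes with $D$. Putting $\partial=GDF$ and using $GF=1$, we get $DF=F\partial$ and $GD=\partial G$.

It remains to show that $\partial=D$. Its components have degrees $-1,1,3,\dots$, and those of degree at least $3$ vanish by (V2). The component of degree $-1$ is $gbf=b$. By (6) and Lemma 2, the component of degree $1$ is
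$$gBf+gb\,hBf+gBh\,bf=B+b(gh)Bf+gB(hf)b=B.$$
This proves (a). ∎

## 5. Proof of (b)

By (a), we have $G_LF_L=1$ and $F_LG_L=1+[D,H_L]$, and likewise for the other bracketing. We claim that
$$G_LF_R=1.$$

Put $g_3=(g\otimes1)g=(1\otimes g)g$. Lemma 2 gives $gF=1$, so the two expressions for $g_3$ give $g_3F_L=g_3F_R=1$. Consequently,
$$G_LF_R-1=(G_L-g_3)(F_R-F_L).$$
Both factors on the right have components only in degrees at least $2$; for the second factor, this is the associativity of $f$. Their product vanishes by (V2), which proves the claim. Therefore
$$F_L=F_LG_LF_R=F_R+[D,H_LF_R],\qquad G_R=G_LF_RG_R=G_L+[D,G_LH_R].$$
This proves (b) and, with Section 3, the theorem. ∎

## 6. Two remarks

**Other growth conditions.** Lemma 1 counts monomials and involves no norm. Since $(n+1)^k\le e^{n+1}k!$, it recovers, up to the values of the constants, Bauval's count $C^{n+k}(n+1)!/(n+1-k)!$ for the terms of $(hB)^k$. It can therefore replace that count in the variants mentioned in [Ba, §6].

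**Cyclic modules.** Parts (a) and (b) pass to arbitrary cyclic modules by the Yoneda argument of [Ba, §3]. Each term of $b,B,f,g,h$ is a composite of faces, degeneracies and cyclic operators in each factor, so the formulas make sense in that generality.

In the cyclic module of the free algebra on $x_0,\dots,x_n$, consider the tensors of monomials $u_0\otimes\dots\otimes u_m$ whose product is a rotation of $x_0\cdots x_n$. They span a direct summand, which is the free cyclic module on $x_0\otimes\dots\otimes x_n$. So our identities, and the preservation of degenerate chains, hold for free cyclic modules on one generator. By naturality, they hold for all cyclic modules.
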